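\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bC}{\overline{\mathcal{C}}}
\newcommand{\bA}{\overline{\mathcal{A}}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Gaussian fluctuations of Robinson-Schensted shapes]{Gaussian fluctuations of Robinson-Schensted shapes for arbitrary densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

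\begin{document}

\begin{abstract}
We prove a central limit theorem for the Robinson-Schensted shape of $n$ independent points drawn from an arbitrary probability density on the plane. The number of boxes in the first $r\sqrt n$ rows has Gaussian fluctuations on the scale $\sqrt n$, jointly in $r$ and jointly for the subpermutations cut out by any finite collection of regions. This extends the Gaussian behavior found by Kerov for uniform permutations to a setting without exact formulas, where only Sj\"ostrand's law of large numbers was known. The main step is to show that the effect of inserting one point anywhere in the plane is asymptotically local. As a consequence, for bounded densities with bounded support, the total length of all bumping routes is asymptotically normal.
\end{abstract}

\maketitle

\section{Introduction}

Call a finite set $\omega\subset\R^2$ a \textbf{configuration} if no two of its points share a coordinate. Read the heights of its points from left to right and insert them one at a time into an empty tableau by Schensted's row bumping. The shape $\lambda(\omega)=(\lambda_1,\lambda_2,\dots)$ of the resulting tableau is the \textbf{Robinson-Schensted shape} of $\omega$. Each insertion changes one box in every row up to the row of the new box, and these boxes form its \textbf{bumping route}.

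When $\omega$ consists of $n$ uniform points in a square, $\lambda(\omega)$ has the Plancherel distribution, and a great deal is known about it. The limit shape was found by Logan-Shepp \cite{LS} and Vershik-Kerov \cite{VK}. Kerov \cite{Ker,IO} proved that the global fluctuations around it are Gaussian, and Baik, Deift and Johansson \cite{BDJ} found the fluctuations of the first row. Romik and \'Sniady \cite{RS} showed that the bumping route of one further insertion has a deterministic limit shape; see \cite{MS} for work on the fluctuations of its endpoint. These results ultimately rest on exact formulas from the representation theory of the symmetric group.

In this paper we ask how much of this picture survives when the formulas are lost. Let $\rho$ be any probability density on $\R^2$, let $X_1,X_2,\dots$ be independent with density $\rho$, and put $\cX_n=\{X_1,\dots,X_n\}$. The corresponding permutation is called \textbf{locally uniform}. Write
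\[ G_k(\omega)=\lambda_1(\omega)+\dots+\lambda_k(\omega). \]
Deuschel and Zeitouni \cite{DZ} proved a law of large numbers for $G_1(\cX_n)$ under regularity assumptions on $\rho$. Sj\"ostrand \cite{Sjo} proved one for the whole diagram: for each $r\ge0$,
\begin{equation}\label{eq:lln}
\frac1n\, G_{\lfloor r\sqrt n\rfloor}(\cX_n)\xrightarrow[n\to\infty]{\prob} g(r),
\end{equation}
where $g=g_\rho$ is continuous, concave and increases from $0$ to $1$. The same holds for a Poisson process of intensity $n\rho$. (His statement concerns columns, and densities on open sets of finite area. Reflection and truncation give the form above.) To our knowledge no fluctuation theorem has been available in this setting.

To state ours, let $\pi$ be a finite signed measure on $(0,\infty)$ with bounded support, and let $A\subset\R^2$ be a Borel set. Define the \textbf{linear statistic}
\[ L_n(A,\pi)=\int G_{\lfloor r\sqrt n\rfloor}(\cX_n\cap A)\,\pi(dr)=\sum_{k\ge1}\varphi\Big(\frac{k}{\sqrt n}\Big)\lambda_k(\cX_n\cap A), \]
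where $\varphi(y)=\pi([y,\infty))$. A point mass $\pi$ gives the number of boxes in the first $\lfloor r\sqrt n\rfloor$ rows. Half-planes $A$ give the shapes of the sublevel tableaux of the insertion tableau and of the recording tableau, the latter labeled by abscissas.

\begin{thm}[Gaussian fluctuations for arbitrary densities]\label{thm:main}
For every probability density $\rho$ on $\R^2$, the random variables
\begin{equation}\label{eq:main}
\frac{L_n(A,\pi)-\E L_n(A,\pi)}{\sqrt n}
\end{equation}
converge as $n\to\infty$, jointly for any finite collection of pairs $(A,\pi)$, in distribution and in moments, to a centered Gaussian vector. If $A=\R^2$, $\pi\ge0$ and $\pi\{r: g(r)<1\}>0$, the limiting variance is positive.
\end{thm}

\begin{cor}\label{cor:routes}
Suppose that $\rho$ is bounded and has bounded support. Let $B_n$ be the total length of the $n$ bumping routes used to compute $\lambda(\cX_n)$. Then $(B_n-\E B_n)/n$ converges in distribution to a nondegenerate normal law.
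\end{cor}

For the uniform density on a square and $A=\R^2$, Theorem~\ref{thm:main} is a version of Kerov's theorem, written for row sums. In the same case Corollary~\ref{cor:routes} was predicted by Romik \cite{Rom} and recently deduced from Kerov's theorem by Fulman \cite{Ful}. Our proof uses neither characters nor determinants, and its only exact input is the law of large numbers for the uniform square. We obtain the covariance as a limit, formula \eqref{eq:cov} below. We do not evaluate it in closed form, and we obtain no rate of convergence.

\section{Preliminary remarks}

A \textbf{chain} is an increasing subset of a configuration, and an \textbf{antichain} is a decreasing one. Greene's theorem \cite{Gre} says that $G_k(\omega)$ is the largest size of a union of $k$ chains, and that the number of boxes in the first $s$ columns of $\lambda(\omega)$ is the largest size of a union of $s$ antichains. In particular
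\[ D_wG_k(\omega):=G_k(\omega\cup\{w\})-G_k(\omega)\in\{0,1\}. \]
If $w$ lies to the right of all of $\omega$, then $D_wG_k$ records whether the bumping route of $w$ ends in the first $k$ rows. For uniform points this is asymptotically deterministic by \cite{RS}. For $w$ in the bulk, $D_wG_k$ remains random. We will show that it is instead \emph{local}: after averaging over a small fraction of the points, it depends essentially only on the points near $w$.

Deriving a central limit theorem from such a property is a standard method \cite{KL,PY,KR}. The difficulty is to prove locality, since optimal families of chains are far from unique and may be rearranged over long distances by a single point. We compare two samples which agree in a large window, in three steps.
\begin{enumerate}
\item By a counting argument, optimal chains of one sample and optimal antichains of the other cover almost all points of the window (Section~\ref{sec:window}).
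\item Any finite pattern occurs in a box with positive probability, so typically no refilling of a box can destroy this covering property. This use of local modifications goes back to percolation theory \cite{BK}. We deduce that the responses of the two samples to $m$ new points in a box of size $\ell$ differ by $O(\ell+\sqrt{\ell m})$ (Section~\ref{sec:compare}).
\item Adding about $K\ell$ random points to the box is a bounded change of measure. A systematic difference between the samples would therefore produce a discrepancy of order $K\ell$, which exceeds $\sqrt K\ell$ (Section~\ref{sec:finish}). This step adapts the two-dimensional argument of Aizenman and Wehr \cite{AW}; see also \cite{DHP}.
\end{enumerate}
The rest of this section recalls the duality between chains and antichains, in the network form due to Fomin \cite{Fom} and Frank \cite{Fra}.

\subsection*{Orthogonal families}
Let $\cC$ be a family of $k$ chains and $\cA$ a family of $s$ antichains, possibly empty or overlapping, with unions $\bC$ and $\bA$. A chain and an antichain share at most one point, so $|\bC|\le ks+|\omega\setminus\bA|$. Equality holds exactly when $\bC\cup\bA=\omega$ and $|\bC\cap\bA|=ks$, and then we call the families \textbf{orthogonal}. By Greene's theorem, orthogonal families exist whenever $\lambda_{k+1}\le s\le\lambda_k$, where $\lambda_0=\infty$.

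For fixed $k$, call $\cC$ \textbf{optimal} if $|\bC|=G_k$, and call $\cA$ (of any size $s$) \textbf{optimal} if $ks+|\omega\setminus\bA|=G_k$. Two families are orthogonal if and only if both are optimal. Hence:
\begin{itemize}
\item[(O1)] A point lying in two members of an optimal $\cA$ lies in no optimal $\cC$. The same holds with $\cA$ and $\cC$ exchanged.
\item[(O2)] If $D_wG_k(\omega)=1$, then $w\in\bC$ for every optimal $\cC$ of $\omega\cup\{w\}$. Otherwise $w\in\bA$ for every optimal $\cA$ of $\omega\cup\{w\}$.
\end{itemize}
For each $\omega$ and $k$ we select orthogonal families with $s=\lambda_{k+1}$, by a rule depending only on the permutation. Their \textbf{height functions} are
\begin{align*}
u_0(w)&=\#\{\text{chains of $\cC$ with a point weakly northwest of }w\},\\
v_0(w)&=\#\{\text{antichains of $\cA$ with a point weakly southwest of }w\}.
\end{align*}
Both are monotone in each coordinate. Points of $\bC$ with the same value of $u_0$ form a chain, and points of $\bA$ with the same value of $v_0$ form an antichain.

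\subsection*{Networks}
A \textbf{network} is a finite rectangular grid, with edges directed rightwards and upwards, in which each edge $e$ has a \textbf{reward} $f_e$. This is a concave, nondecreasing, eventually affine function on $\{0,1,2,\dots\}$. A \textbf{flow} is a nonnegative integer flow $(i_e)$ of size $k$ from the southwest corner to the northeast corner. Its value is $\sum_ef_e(i_e)$. We also describe it by its height $u$, a function on the faces (including two outer faces) which increases by $i_e$ when $e$ is crossed rightwards or downwards. The flow is the sum of the $k$ level lines of $u$.

A \textbf{potential} is a real function $v$ on the vertices whose increments $d_e$ along the edges are nonnegative. Its level lines are monotone dual paths running from northwest to southeast. For a fixed potential, $\sum_e i_ed_e$ is the same for all flows. The \textbf{defect} of an edge is
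\[ \df_e(i,d)=\sup_{j\ge0}\big(f_e(j)-dj\big)-\big(f_e(i)-di\big)\ge0. \]
We use the duality theorem for network flows \cite{Roc}. It says that the maximal value of a flow equals the minimum over potentials of the dual value
\[ k(\max v-\min v)+\sum_e\sup_j(f_e(j)-d_ej). \]
Moreover $u$ and $v$ are both optimal if and only if $\df_e(i_e,d_e)=0$ for all $e$, and $v$ can be taken integral when the rewards are. We then call $(u,v)$ an \textbf{optimal pair}.

For the network of a configuration $\omega$, take a grid in which each point is interior to a horizontal edge and no two points lie between the same two consecutive vertical lines. Put $f_e(j)=\min(j,1)$ if $e$ contains a point, and $f_e=0$ otherwise. The maximal value is $G_k(\omega)$. Sample $v_0$ at the vertices. Sample $u_0$ in each bounded face at mid-height, at an abscissa depending only on its column, namely that of the point in this column if there is one. Give the outer faces heights $0$ and $k$. The resulting flow covers $\bC$ and the potential increases across each point of $\bA$. So they form an optimal pair, which we still denote by $(u_0,v_0)$, with increments $(i^0_e,d^0_e)$.

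More generally, an edge may carry a partition $\mu$, meaning that $f_e(j)=\mu_1+\dots+\mu_j$. Then
\begin{equation}\label{eq:defect}
\df_e(i,d)=\sum_{m\le i}(d-\mu_m)_++\sum_{m>i}(\mu_m-d)_+\ \ge\ id-|\mu|.
\end{equation}
For integer $d$, such an edge can be \textbf{repaired}. Replacing $\mu_m$ by $\max(\mu_m,d)$ for $m\le i$ and by $\min(\mu_m,d)$ for $m>i$ makes the defect zero, and changes $f_e$ uniformly by at most the old defect.

\section{Comparing two configurations}\label{sec:compare}

This section is deterministic. Let $\Lambda_L=[-L,L]^2$, let $M,T,\ell$ be positive integers, and assume that no point under discussion has an integer coordinate. A configuration $\omega$, with a given $k$, is \textbf{$(M,T,\ell)$-regular} if the following two conditions hold.
\begin{itemize}
\item There are $a_1,a_2,b_1,b_2\in[1/M,M]$ such that on $\Lambda_{T\ell}$
\[ |u_0(x,y)-u_0(0)-a_1x+a_2y|\le\ell,\qquad |v_0(x,y)-v_0(0)-b_1x-b_2y|\le\ell. \]
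\item For $m=1,\dots,T$, the set $\omega\cap\Lambda_{m\ell}$ has at most $5m^2\ell^2$ points and no antichain longer than $5m\ell$.
\end{itemize}
Our grids have mesh at most $1$ and contain the lines $x=m\ell$ and $y=m\ell$ for $|m|\le T$. The columns of faces adjacent to the lines $x=m\ell$ contain no points.

\begin{lem}\label{lem:tame}
Given integers $M,c_1,c_2$ there is $C$ with the following property. Let $\omega$ be $(M,T,\ell)$-regular with $T\ge C$. Change the rewards of its network on the set $\cE$ of edges inside $\Lambda_{c_1\ell}$, and let $(u,v)$ be an optimal pair of the new network. Let $N(u),N(v)$ be the oscillations of $u,v$ over the faces and vertices adjacent to $\cE$. If
\begin{equation}\label{eq:hyp}
\sum_{e\in\cE}i_ed_e\le c_2\ell\,\big(\ell+N(u)+N(v)\big),
\end{equation}
then $N(u)+N(v)\le C\ell$. Moreover, there is an optimal pair with the same increments on $\cE$ which is \textbf{tame}, meaning that $u-u_0$ and $v-v_0$ oscillate by at most $C\ell$ over the whole grid. It is integral if $v$ is.
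\end{lem}

\begin{proof}
We have $\sum_e(i_e-i_e^0)(d_e-d^0_e)=0$. Outside $\cE$ both pairs have zero defect, so there
\[ -(i_e-i^0_e)(d_e-d_e^0)=\df_e(i_e,d^0_e)+\df_e(i^0_e,d_e). \]
Let $c_1\le m\le T$. Bound these defects below by \eqref{eq:defect} inside $\Lambda_{m\ell}$ and by $0$ elsewhere. Since $\sum_{\cE}i^0_ed^0_e$ is at most the number of points in $\Lambda_{c_1\ell}$, we get
\[ \sum_{e\subset\Lambda_{m\ell}}(i_ed^0_e+i^0_ed_e)\le\sum_{e\in\cE}i_ed_e+15m^2\ell^2. \]
There are $N(u)$ level lines of $u$ that meet $\cE$. By regularity, $v_0$ increases by at least $(m/M-C')\ell$ along each of them within $\Lambda_{m\ell}$, where $C'=C'(M,c_1)$. The same holds for $u_0$ along the level lines of $v$ that meet $\cE$, whose levels fill an interval of length $N(v)$. So the left side is at least $(m/M-C')\ell(N(u)+N(v))$. Choosing $m$ with $m/M-C'\ge2c_2$ proves the first claim.

Write $u-u_0=\phi_1+\phi_2$, where $\phi_1$ is the truncation of $u-u_0$ to the smallest interval containing its values next to $\cE$. On every edge the increments of $\phi_1$ and $\phi_2$ have the same sign, and those of $\phi_2$ vanish on $\cE$. So $u_0+\phi_1$ and $u_0+\phi_2$ are flows. By concavity, the new value of the first plus the old value of the second is at least the new value of $u$ plus the old value of $u_0$. Hence $u_0+\phi_1$ is optimal. The same argument applies to $v$, as the dual value is a sum of convex functions of differences of $v$.
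\end{proof}

Now consider two configurations $\omega^1,\omega^2$, with integers $k^1,k^2$, and write $G^\nu=G_{k^\nu}$. A common point of $\omega^1$ and $\omega^2$ is a \textbf{conflict} if it lies in no optimal chain family of one configuration and in no optimal antichain family of the other.

\begin{prop}\label{prop:compare}
For every $M$ there are integers $c<T$ and $C$ with the following property. Let $\omega^1,\omega^2$ be $(M,T,\ell)$-regular and agree in $\Lambda_{T\ell}$, and let $\omega^1\cup\omega^2$ be a configuration. Then at least one of the following holds.
\begin{itemize}
\item[(a)] For every $\xi\subset\Lambda_\ell$ in general position with $|\xi|\le\ell^2$,
\[ \Big|\big(G^1(\omega^1\cup\xi)-G^1(\omega^1)\big)-\big(G^2(\omega^2\cup\xi)-G^2(\omega^2)\big)\Big|\le C\big(\ell+\sqrt{\ell|\xi|}\big). \]
\item[(b)] There is $\gamma\subset\Lambda_{c\ell}$ with $|\gamma|\le C\ell^2$ such that replacing the content of $\Lambda_{c\ell}$ by $\gamma$ in both configurations produces a conflict in $\Lambda_{c\ell}$. The same is true of every $\gamma'\subset\Lambda_{c\ell}$ whose points have the same horizontal and vertical order as those of $\gamma$, relative to each other and to the points in $\Lambda_{T\ell}\setminus\Lambda_{c\ell}$.
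\end{itemize}
\end{prop}

\begin{proof}
All constants depend only on $M$, and $T$ is chosen last. Suppose that (b) fails. Fix $\xi$ and use one grid for $\omega^1\cup\omega^2\cup\xi$. For $\theta\in[0,1]$, give the edges containing points of $\xi$ the reward $\theta\min(j,1)$, and let $F^\nu(\theta)$ be the resulting maximal value for $\omega^\nu$. Our aim is to transplant an optimal flow for $F^1(\theta)$ into the second network, near $\Lambda_\ell$, at a cost $O(\ell)$.

Let $(u,\hat v)$, with increments $(i_e,\hat d_e)$, be an optimal pair for $F^1(\theta)$. We have $i_e\hat d_e\le1$ on edges with a point and $i_e\hat d_e=0$ on the others. So Lemma~\ref{lem:tame} lets us take the pair tame. We can then fix an integer $q>1$ such that, in $Q=\Lambda_{q\ell}$,
\begin{equation}\label{eq:four}
\text{$u$ sends at least $4$ units across each row and each column of faces.}
\end{equation}
Let $Q^+$ be the set of edges with an endpoint in $Q$. Those with exactly one such endpoint are \textbf{in-ports} (left and bottom sides) or \textbf{out-ports} (right and top sides). Write $\osc_\partial$ for the oscillation over the faces between consecutive ports. For a flow $j$, let $\Out(j)=\sum_{e\notin Q^+}f_e(j_e)$, computed with the rewards of $\omega^2$.

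Fix $\tau\in[0,1)$ and put $v=\lfloor\hat v+\tau\rfloor$, with increments $d_e$. Outside $Q^+$, the pair $(u,v)$ has no defects in the network of $\omega^1$, because there the set of $d$ with $\df_e(i_e,d)=0$ is an interval with integer endpoints. Put
\[ S(j)=\Out(j)+\sum_{e\in Q^+}d_e(j_e-i_e). \]

\emph{Step 1: a flow which contains $i$ on $Q^+$.} In the network of $\omega^2$, give each $e\in Q^+$ the reward $K\min(j,i_e)$, with $K$ large. Let $(u^*,v^*)$ be an optimal pair; it does not depend on $\tau$. On $Q^+$ we have $d_e^*=0$ whenever $i^*_e>i_e$. Thus
\[ \sum_{Q^+}i_e^*d_e^*\le\sum_{Q^+}i_ed^*_e\le C\ell N(v^*). \]
Lemma~\ref{lem:tame} gives $N(v^*)\le C\ell$, uniformly in $K$. Taking $K>C\ell$ forces $i^*_e\ge i_e$, and hence $d^*_e(i^*_e-i_e)=0$, on $Q^+$. For any flow $i'$ with height $u'$,
\[ \Out(i')-\Out(i^*)\le\sum_{e\notin Q^+}d^*_e(i'_e-i^*_e)=-\sum_{e\in Q^+}d_e^*(i'_e-i_e). \]
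A level line of a potential crosses $Q^+$ in a single segment, along which the sum of $i'_e-i_e$ is at most $\osc_\partial(u'-u)$ in absolute value. Therefore
\begin{equation}\label{eq:step1}
S(i')\le\Out(i^*)+\sum_{e\in Q^+}(d_e-d^*_e)(i'_e-i_e)\le \Out(i^*)+C\ell\,\osc_\partial(u'-u).
\end{equation}
It remains to find a near-maximizer of $S$ for which this oscillation is bounded.

\emph{Step 2: a toll at the ports.} First we move four level lines of $v$ onto the ports. Let $\psi$ be the truncation of $v-v(0)$ to $[0,4]$. Order the vertices coordinatewise. Let $\psi^-(w)$ be $4$ if $w$ dominates the outer end of an out-port, otherwise $2$ if $w$ dominates a vertex of $Q$, and otherwise $0$. Let $\psi^+(w)$ be $0$ if $w$ is dominated by the outer end of an in-port, otherwise $2$ if $w$ is dominated by a vertex of $Q$, and otherwise $4$. These functions are monotone, and $\psi^-\le\psi^+$. Put
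\[ \tilde\psi=\min(\max(\psi,\psi^-),\psi^+),\qquad \tilde v=v-\psi+\tilde\psi. \]
Then $\tilde v$ is an integer potential, $|\tilde v-v|\le4$, and its increments satisfy $\tilde d_e\ge2$ on all ports. By tameness and regularity we can fix $c\ge q+3$ so that $\tilde v=v$ outside $\Lambda_{(c-2)\ell}$.

For $e\notin Q^+$, the defect of $(i_e,\tilde d_e)$ is at most $i_e$ times the increment of $\tilde\psi$, plus $1$ if $e$ contains a point and $\psi$ increases across it. The flow through $\Lambda_{c\ell}$ is $O(\ell)$, and the points just mentioned lie on four antichains. So the total defect outside $Q^+$ is at most $C\ell$. Repair these edges, identically in both networks. This changes $\Out$ into a function $\widetilde\Out$ with $|\widetilde\Out-\Out|\le C\ell$.

In the repaired network of $\omega^2$, give $e\in Q^+$ the reward
\begin{equation}\label{eq:toll}
\begin{cases}
\tilde d_ej&\text{inside }Q,\\
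\tilde d_ej-2(j-i_e)_+&\text{on in-ports},\\
\tilde d_ej-2(i_e-j)_+&\text{on out-ports}.
\end{cases}
\end{equation}
These are concave and nondecreasing. Let $(u',v')$ be an integer optimal pair. On $Q^+$ we have $i'_ed'_e\le i'_e\tilde d_e$, with an extra $2i'_e$ on ports. On the other edges $i'_ed'_e$ is at most the size of the partition carried. So \eqref{eq:hyp} holds in $\Lambda_{c\ell}$, and we may take $(u',v')$ tame.

In the same way, Lemma~\ref{lem:tame} with the rewards $d_ej$ on $Q^+$ shows that a maximizer of $S$ sends at most $C\ell$ units through $Q$. For flows with this property, the tolls and the replacement of $d$ by $\tilde d$ each contribute $O(\ell)$. Hence
\begin{equation}\label{eq:step2}
\max_jS(j)\le S(i')+C\ell.
\end{equation}

\emph{Step 3: constructing a conflict.} Define the \textbf{excess} of a port to be $i'_e-i_e$ for an in-port and $i_e-i_e'$ for an out-port. A \textbf{double source} is either one port of excess at least $2$, or two ports of excess $1$ on the same side of $Q$ with only ports of excess $0$ between them. We claim that (b) holds if there is a double source of one of these kinds:
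\begin{itemize}
\item on the top or right side;
\item on the left (or bottom) side, provided that $u'$ sends positive flow across every row (or column) of faces of $Q$ between its ports.
\end{itemize}

Call $(i,d)$ and $(i',d')$ \textbf{compatible} if $(i-i')(d-d')\le0$. On $Q^+$ the pairs $(i_e,\tilde d_e)$ and $(i'_e,d'_e)$ are compatible, since both have zero defect for the rewards \eqref{eq:toll}. This remains so if $u$ or $u'$ is rerouted inside $Q$, because the reward collected there depends only on the flows at the ports. We will preserve compatibility while creating a \textbf{special edge}, on which one pair equals $(m,2)$ and the other equals $(m',0)$ with $m'\ge m+2$.

Suppose that the double source is on the left, at heights $y_1\le y_2$. Replace $u'$ inside $Q$ by its largest monotone extension. Its value in a face is the smaller of the boundary values directly to the right and directly below. By the proviso, and since the port at $y_1$ has positive flow, $u'$ now has positive flow on the left side of $Q$ between $y_1$ and $y_2$. So $d'_e=\tilde d_e$ on these edges.

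Insert a new vertical grid line through the left ports. At its vertices above $y_2$, let both potentials copy the right neighbor. Below $y_1$, let both copy the left neighbor. In these rows one half of the split edge inherits the old data. The other half has zero potential increments and gets zero reward. At heights in $[y_1,y_2]$, let $v'$ copy the right neighbor, and let $\tilde v$ be its value at the right neighbor minus $2$. Both potentials remain monotone, because $\tilde d_e\ge2$ on ports. If $y_1<y_2$, move one unit of $u'$ between these heights from the left side of $Q$ to the new line.

We check compatibility at heights in $[y_1,y_2]$. On the vertical edges whose flow changed, the two potentials have equal increments. On the outer half of a port the pairs are $(i_e,\tilde d_e-2)$ and $(i'_e,d'_e)$, and either $i'_e=i_e$ or $d'_e=\tilde d_e-2$. On the inner half the potential increments are $2$ and $0$. The two flows there are equal, except at $y_2$, where we have a special edge. The remaining new vertical edges carry no flow and get zero reward.

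Suppose next that the double source is on the top, at $x_1\le x_2$. Replace $u$ inside $Q$ by its largest monotone extension. By \eqref{eq:four} it has positive flow on the top side of $Q$ between $x_1$ and $x_2$. Insert a horizontal line through the top ports. Both potentials copy the lower neighbor to the left of $x_1$, and the upper neighbor to the right of $x_2$. On $[x_1,x_2]$, let $\tilde v$ copy the lower neighbor, and let $v'$ exceed its value at the lower neighbor by $2$. This is monotone because $d'_e\ge\tilde d_e\ge2$ on out-ports. Move one unit of $u$ between $x_1$ and $x_2$ to the new line. Compatibility holds because $d'_e\ge\tilde d_e$ inside $Q$, and $d'_e\ge\tilde d_e+2$ on out-ports of positive excess. The inner half of the port at $x_1$ is special. The bottom and right sides follow by reflection in the diagonal.

We now turn the network into points. To each edge of $Q^+$, each half of such an edge and each new edge with positive flow, assign the partition which is the union of the two rectangles $(\tilde d_e^{\,i_e})$ and $(d_e'^{\,i'_e})$. To the special edge assign $(2^m,1)$ instead. By compatibility and \eqref{eq:defect}, both pairs have zero defect on these edges. We obtain two networks, equal to each other in $\Lambda_{c\ell}$ and equal to those of $\omega^1$ and $\omega^2$ outside it, for which $(u,\tilde v)$ and $(u',v')$ are optimal pairs. By tameness, the partitions in $\Lambda_{c\ell}$ have $O(\ell^2)$ boxes in total.

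Choose a location near each edge so that two locations are in increasing position exactly when their edges lie on a common directed path, and so that the original points keep their positions. Explicitly, let $\eta>0$ be small. For a vertical edge with midpoint $(x,y)$ take $(x+\eta y,\,y-\eta x)$. For a horizontal edge at height $y$ take
\[ \big(x_*-\eta(y-y_*),\ y+\eta(x_*-x_{**})\big), \]
where $(x_*,y_*)$ is the original point in its column of faces and $x_{**}$ is the abscissa of the original point at height $y$. In a column or at a height with no point, fix these values arbitrarily, with $x_*$ inside the column.

At each location in $\Lambda_{c\ell}$ put a tiny cluster of points whose Robinson-Schensted shape is the partition of that edge. On the special edge use $m$ increasing pairs and a single point $p$, arranged in decreasing order. Let $\gamma$ be the union of the clusters.

An edge with data $(i,d)$ and zero defect has, by Greene's theorem, orthogonal families of $i$ chains and $d$ antichains in its cluster. On the special edge, for the data $(m,2)$ we put $p$ in both antichains, and for the data $(m',0)$ we put $p$ in two chains. Concatenating along level lines gives orthogonal families for each of the two modified configurations, because all points are covered and $\sum i_ed_e=ks$. By (O1), $p$ is a conflict.

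Finally, use tameness and regularity once more. If $T$ is large, a level line of $u,u',\tilde v$ or $v'$ that meets $\Lambda_{c\ell}$ does not meet the strips $|x|\le c\ell$ and $|y|\le c\ell$ outside $\Lambda_{T\ell}$. So our chains and antichains remain chains and antichains when $\gamma$ is moved to any $\gamma'$ as in (b). This proves the claim.

\emph{Step 4: the oscillation is bounded.} An interval of ports on one side which contains no double source has total excess at most $1$. As (b) fails, this applies to every interval on the top and right sides.

Suppose that $u'$ sends no flow across some row of faces of $Q$, and take the highest such row. By Step 3 there is no double source on the left side above it. So the ports above this row have total excess at most $3$. By conservation of flow and \eqref{eq:four}, $u'$ sends at least $4-3$ units across the row, a contradiction. Hence the left side has no double source at all, and the same holds for the bottom.

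Every arc of ports around $Q$ thus has total excess at most $5$. All the excesses sum to zero, so $\osc_\partial(u'-u)\le5$. By \eqref{eq:step1} and \eqref{eq:step2}, $\max_jS(j)\le\Out(i^*)+C\ell$.

\emph{Step 5: integration over $\theta$.} Averaging the last inequality over $\tau$ replaces $d_e$ by $\hat d_e$. Return to the rewards $f_e$ that define $F^2(\theta)$, which on $Q^+$ agree with those that define $F^1(\theta)$. The value of any flow $j$ is at most
\[ \Out(j)+\sum_{e\in Q^+}\big(f_e(i_e)+\hat d_e(j_e-i_e)\big)\le\Out(i^*)+\sum_{e\in Q^+}f_e(i^*_e)+C\ell. \]
So $i^*$ is within $C\ell$ of being optimal for $F^2(\theta)$. It covers every point of $\xi$ covered by $i$, and the number $\kappa(\theta)$ of those points is a subgradient of the convex function $F^1$ at $\theta$. For an integer $J\ge1$ and $\theta=0,\frac1J,\dots,\frac{J-1}J$ we get
\[ F^2(\theta+\tfrac1J)-F^2(\theta)\ge\kappa(\theta)/J-C\ell. \]
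For $\theta>0$ we also have $\kappa(\theta)/J\ge F^1(\theta)-F^1(\theta-\frac1J)$. Summing,
\[ F^2(1)-F^2(0)\ge F^1(1)-F^1(0)-|\xi|/J-CJ\ell. \]
Take $J=1+\lfloor\sqrt{|\xi|/\ell}\rfloor$, and then exchange the two configurations. This gives (a).
\end{proof}

\section{Two samples with a common window}\label{sec:window}

For real $n>0$, let Poisson points arrive during the time interval $[0,1]$ with intensity $n\rho(w)\,dw\,dt$. Let $\omega_t$ be the set of those that have arrived by time $t$, and put $\omega=\omega_1$ and $k=\lfloor r\sqrt n\rfloor$.

To prove that limits exist we compare two sequences $n^1_j,n^2_j\to\infty$, marking the corresponding objects by a superscript $\nu\in\{1,2\}$. Fix $\delta_j\to0$ with $\delta_j^2\sqrt{n_j^\nu}\to\infty$ for both $\nu$. Let $Z$ have density $\rho$, let $\zeta$ have a smooth, compactly supported density, and put $W=Z+\delta_j\zeta$. The law of $W$ tends to $\rho$ in total variation. We allow $r$ to be random, with a law $\pi$ of bounded support in $(0,\infty)$. All these choices are independent. \textbf{Local coordinates} are given by
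\[ w\mapsto\sqrt{n\rho(Z)}\,(w-W), \]
and $\hat\omega_t$ denotes $\omega_t$ in these coordinates. Conditionally on $Z$, two things hold almost surely as $j\to\infty$.
\begin{itemize}
\item[(L1)] On every fixed square, the intensity of $\hat\omega_1$ tends to $1$ in $L^1$, in mean over $\zeta$. This is Lebesgue's differentiation theorem.
\item[(L2)] A fixed translation of the local picture changes its law by $o(1)$ in total variation, since it amounts to a shift of $\zeta$ by $o(1)$.
\end{itemize}

Given $(Z,r)$ and an integer $R$, define the \textbf{coupled samples} as follows. Take independent samples for $n_j^1$ and $n_j^2$, each with its own $\zeta$ and in its own local coordinates. Choose $\tau$ uniformly in $\Lambda_R$. In both samples, replace the content of the window $\tau+\Lambda_R$ by one and the same Poisson process of unit intensity, with uniform arrival times. By (L1) this changes the law of each sample by $o(1)$ in total variation as $j\to\infty$.

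\begin{lem}\label{lem:window}
There are a subsequence and a coupling of pairs $(Z_j,r_j)$, each of law $\rho\otimes\pi$, with the following property. For almost every outcome, the samples conditioned on $(Z,r)=(Z_j,r_j)$ satisfy \textup{(L1)} and \textup{(L2)}, and for every $L$
\begin{equation}\label{eq:noconflict}
\lim_{R\to\infty}\limsup_{j\to\infty}\prob(\text{the coupled samples have a conflict in }\Lambda_L)=0.
\end{equation}
Moreover, in local coordinates one of three cases occurs.
\begin{itemize}
\item[(I)] $\E D_0G^\nu\to0$ for both $\nu$.
\item[(II)] $\E D_0G^\nu\to1$ for both $\nu$.
\item[(III)] For every $\epsilon>0$ there is $M$ such that for all $T$ and both $\nu$,
\[ \limsup_{\ell\to\infty}\limsup_{j\to\infty}\prob\big(\text{sample $\nu$ is not $(M,T,\ell)$-regular}\big)\le\epsilon. \]
\end{itemize}
If $\pi\{g<1\}>0$, then case \textup{(III)} has positive probability.
\end{lem}

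\begin{proof}
\emph{Step 1: a global inequality.} Fix $r$. In the original coordinates put
\[ U(z)=n^{-1/2}\,\E u_0(z+\delta_j\zeta),\qquad V(z)=n^{-1/2}\,\E v_0(z+\delta_j\zeta). \]
These are smooth monotone functions with values in $[0,k/\sqrt n]$ and $[0,\E s/\sqrt n]$. Since $ks\le|\omega|$, these ranges stay bounded for $r$ in compact subsets of $(0,\infty)$, and the second derivatives are $O(\delta_j^{-2})$. So, given $Z$, the mean absolute increments of $u_0$ and $v_0$ over unit steps in local coordinates are, up to $o(1)$,
\[ \bar a=\rho(Z)^{-1/2}(U_x,-U_y)(Z),\qquad \bar b=\rho(Z)^{-1/2}(V_x,V_y)(Z). \]
These vectors are tight, because by monotonicity $\nabla U$ and $\nabla V$ are bounded in $L^1$ on bounded sets.

Write $a\wedge b=a_1b_2+a_2b_1$. The integral of $U_xV_y-U_yV_x\ge0$ over a rectangle equals $\oint U\,dV$, which is at most the product of the two ranges. Hence, for all $\nu,\nu'\in\{1,2\}$,
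\[ \E\big[\bar a^\nu\wedge\bar b^{\nu'}\big]\le\frac{k^\nu}{\sqrt{n^\nu}}\cdot\frac{\E s^{\nu'}}{\sqrt{n^{\nu'}}}. \]
Let $\bar\alpha$ and $\bar\beta$ be the conditional probabilities, given $(Z,r)$, that $W$ belongs to $\bC$ and to $\bA$ for the configuration $\omega\cup\{W\}$. By the Mecke formula and orthogonality,
\begin{equation}\label{eq:means}
\E\bar\alpha=g(r)+o(1),\qquad \E\bar\beta=1-g(r)+k\,\E s/n+o(1).
\end{equation}
Put $\Theta_j=1-\bar\alpha^\nu-\bar\beta^{\nu'}+\bar a^\nu\wedge\bar b^{\nu'}\ge-1$. Letting $r$ be random again, we conclude that for every continuous $\chi\ge0$ with compact support in $(0,\infty)$,
\begin{equation}\label{eq:global}
\limsup_{j\to\infty}\E[\Theta_j\chi(r)]\le0.
\end{equation}

\emph{Step 2: local limits.} The \textbf{local data} of a sample consist of its points in local coordinates, marked by membership in $\bC$ and $\bA$, together with the increments of $u_0$ and $v_0$ on $\mathbb Z^2$. Their conditional laws given $(Z,r)$ form a tight sequence of random measures. Pass to a subsequence along which these laws converge in distribution, jointly with $r,\bar a,\bar b,\bar\alpha,\bar\beta$ and the error terms above. By Skorokhod's theorem we may couple the $(Z_j,r_j)$ so that the convergence is almost sure. Fix an outcome.

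Each of the two limit laws is $\mathbb Z^2$-stationary, and its points form a unit Poisson process. By the ergodic theorem and monotonicity, there are translation invariant random variables $a,b\in[0,\infty)^2$ and $\alpha,\beta\in[0,1]$ with the following properties, in probability as $R\to\infty$. Uniformly on $\Lambda_R$, and up to additive constants,
\begin{equation}\label{eq:linear}
u_0=a_1x-a_2y+o(R),\qquad v_0=b_1x+b_2y+o(R).
\end{equation}
The sets $\bC$ and $\bA$ have densities $\alpha$ and $\beta$ in the $R$-fold dilate of any polygon. Also $\E\alpha=\lim\bar\alpha$ and $\E\beta=\lim\bar\beta$, while $\E a\le\lim\bar a$ and $\E b\le\lim\bar b$ by Fatou's lemma.

\emph{Step 3: the window is covered.} By (L2) we may center the window, so that it equals $\Lambda_R$. For a square $\Lambda$, let $e(\Lambda)$ be the empirical version of $(a,b,\alpha,\beta)$, computed from the increments along its sides and the counts inside it.

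We claim that $e(\Lambda_R)$ is asymptotically independent of the points in $\Lambda_R$, as $j\to\infty$ and then $R\to\infty$. Let $\phi$ be bounded and continuous, and tile a larger square $\Lambda'$ by $m^2$ translates $\Lambda$ of $\Lambda_R$. Their contents are asymptotically independent, so
\[ \sum_\Lambda\Var\E\big[\phi(e(\Lambda'))\mid\hat\omega_1\cap\Lambda\big]\le\|\phi\|_\infty^2+o(1). \]
For large $R$, each $\phi(e(\Lambda))$ is close to $\phi(e(\Lambda'))$ in $L^2$, uniformly in $m$, as both are close to $\phi(a,b,\alpha,\beta)$ in the limit law. By (L2), $\Var\E[\phi(e(\Lambda))\mid\hat\omega_1\cap\Lambda]$ is asymptotically the same for all translates. Taking $m$ large proves the claim.

The coupled samples are conditionally independent given the content of the window. So their two vectors $e(\Lambda_R)$ converge in law to \emph{independent} vectors $(a,b,\alpha,\beta)$ and $(a',b',\alpha',\beta')$. This holds for any choice of the superscripts $\nu,\nu'$ of the two samples, equal or not.

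Take $\cC$ and $u_0$ from the first sample, and $\cA'$ and $v_0'$ from the second. The map $(u_0,v'_0)$ is injective on $\bC\cap\bA'$, since two points cannot form both a chain and an antichain. By \eqref{eq:linear} it sends $\Lambda_R$ to within $o(R)$ of a parallelogram of area $4R^2\,a\wedge b'$. By inclusion and exclusion, the number of points of the window outside $\bC\cup\bA'$, divided by $4R^2$, is therefore bounded by a quantity which converges in law to
\[ \Theta=1-\alpha-\beta'+a\wedge b'. \]
Thus $\Theta\ge0$. By independence, $\E\Theta\le\lim\Theta_j$. By \eqref{eq:global} and Fatou's lemma, for almost every outcome,
\begin{equation}\label{eq:identity}
\alpha+\beta'=1+a\wedge b'\quad\text{almost surely.}
\end{equation}
So the density of uncovered points in the window tends to $0$ in probability. It tends to $0$ in mean too, as it is bounded by the density of all points. Every conflict is uncovered for one of the two orderings of the samples. Averaging over $\tau$ gives \eqref{eq:noconflict}.

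\emph{Step 4: the three cases.} We use two facts from \cite{LS,VK}. The longest chain of a unit Poisson process in a rectangle of area $R^2$ has length $(2+o(1))R$. The function $g_0$ in \eqref{eq:lln} for the uniform square satisfies
\begin{equation}\label{eq:tangent}
\big(2r-g_0(r)\big)/r^2\to\infty\qquad(r\downarrow0),
\end{equation}
because the limit shape is tangent to the axis at the end of its first row. Note that $a$ and $b$, being invariant, are independent of the limiting Poisson process.

In $[0,Rx]\times[0,Ry]$ with $xy=1$, the set $\bC$ is a union of $(a_1x+a_2y+o(1))R$ chains. So $\alpha\le2(a_1x+a_2y)$ for all such $x,y$, and $\alpha>0$ implies $a_1a_2>0$. Likewise $\beta>0$ implies $b_1b_2>0$.

If $q=\sqrt{a_1a_2}>0$, choose $a_1x=a_2y=q$. The band around the diagonal of the rectangle where $|u_0-u_0(0)|\le\epsilon qR$ has asymptotic area $(2\epsilon-\epsilon^2)R^2$. In it, $\bC$ is a union of at most $2\epsilon qR+1$ chains. So $\alpha(2\epsilon-\epsilon^2)\le g_0(2\epsilon q)$, and \eqref{eq:tangent} gives $\alpha<2q$. We have shown that
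\begin{equation}\label{eq:strict}
\alpha=0\quad\text{or}\quad\alpha<2\sqrt{a_1a_2}.
\end{equation}

Suppose that $\alpha=0$ with positive probability under one of the limit laws. By \eqref{eq:identity} and independence, $\beta=1$ almost surely under both. By stationarity all points then belong to $\bA$, so $v_0$ increases strictly along every chain. This gives $b_1x+b_2y\ge2\sqrt{xy}$ for all $x,y\ge0$. Now \eqref{eq:identity} gives $\alpha=a\wedge b'\ge2\sqrt{a_1a_2}$. By \eqref{eq:strict}, $\alpha=0$ almost surely under both laws. By (O2), $\E D_0G^\nu\le\bar\alpha^\nu\to0$, and we are in case (I).

Symmetrically, if $\beta=0$ with positive probability under one law, then $\beta=0$ almost surely under both, and we are in case (II). Otherwise all four slopes are almost surely positive and finite under both laws, and \eqref{eq:linear} gives (III).

In the first two situations $\lim(\bar\alpha+\bar\beta-1)\le0$. But by \eqref{eq:means}, the mean of $\bar\alpha+\bar\beta-1$ given $r$ is $k\,\E\lambda_{k+1}/n+o(1)$. The lower limit of this is at least $r(g(r')-g(r))/(r'-r)$ for every $r'>r$, and so is positive when $g(r)<1$. This proves the last assertion.
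\end{proof}

\section{Finishing the proof}\label{sec:finish}

We can now prove that insertion is local. For fixed $r$, put
\[ h_t(w)=\E\big[D_wG_k(\omega_1)\mid\omega_t\big]. \]

\begin{thm}[Locality of insertion]\label{thm:local}
Fix $r>0$ and sequences $n^1_j,n^2_j,\delta_j$ as above. Along a subsequence, for each $t\in(0,1)$ there are measurable functions $\Psi_{j,R}$ with values in $[0,1]$ such that, for both $\nu=1$ and $\nu=2$,
\[ \lim_{R\to\infty}\limsup_{j\to\infty}\E\big|h^\nu_t(W)-\Psi_{j,R}\big(Z,\hat\omega^\nu_t\cap\Lambda_{2R}\big)\big|=0. \]
\end{thm}

\begin{proof}
Use the subsequence of Lemma~\ref{lem:window}, fix an outcome, and denote the coupled samples by $\omega^1,\omega^2$. Let $\cF$ be generated by $\tau$, the two variables $\zeta$, and the points of both samples that have arrived by time $t$. Put
\[ \Delta(x)=D_xG^1(\omega^1)-D_xG^2(\omega^2),\qquad \bar\Delta(x)=\E[\Delta(x)\mid\cF]. \]
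It suffices to show that
\begin{equation}\label{eq:goal}
\lim_{R\to\infty}\limsup_{j\to\infty}\E|\bar\Delta(0)|=0.
\end{equation}
Indeed, by Fatou's lemma for bounded variables, \eqref{eq:goal} then holds after averaging over $Z$. The two terms of $\bar\Delta(0)$ approximate $h_t^1(W)$ and $h^2_t(W)$ by (L1). They are conditionally independent given $Z$, $\tau$ and the content of the window at time $t$. So both are close to the conditional expectation of the first given these data. Averaging this conditional expectation over $\tau$ defines $\Psi_{j,R}$.

In cases (I) and (II), \eqref{eq:goal} is immediate. Suppose that it fails in case (III). Exchanging the samples if necessary, we find a sequence of pairs $(j,R)$, with $R\to\infty$ and $j$ sufficiently large in terms of $R$, along which $\E\bar\Delta(0)_+\to\sigma>0$. Along it, the coupled samples are asymptotically translation invariant in total variation. Any fixed square lies in the window, and contains no conflict, with probability tending to $1$. All limits below are first taken along this sequence.

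Fix $\epsilon>0$, take $M$ from case (III), and take $c,T,C$ from Proposition~\ref{prop:compare}. For fixed $\ell$, alternative (b) has probability tending to $0$. To see this, condition on everything outside $\Lambda_{c\ell}$. Suppose that (b) holds, and that in each coordinate the points of $\Lambda_{T\ell}\setminus\Lambda_{c\ell}$ and the numbers $\pm c\ell$ are $\eta$-separated. Then the Poisson content of $\Lambda_{c\ell}$ is one of the sets $\gamma'$ with probability bounded below in terms of $M,\ell,\eta$. Conflicts have vanishing probability, and the separation fails with small probability when $\eta$ is small. Consequently, for large $\ell$, alternative (a) holds with limiting probability at least $1-3\epsilon$.

Let $B=\Lambda_\ell$ and $f=1_{\{\bar\Delta>0\}}$. Let $Y_B$ be the average of $f\Delta$ over $B$, so that $|Y_B|\le1$ and $\E Y_B\to\sigma$. Fix $K\ge1$. For $0\le\theta\le K$, let $\xi_\theta$ be an additional Poisson process on $B$ with intensity $\theta f/\ell$, added to both samples.

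Given $\cF$, the points of $B$ that arrive after time $t$ are Poisson with intensity $1-t$. Adding $\xi_\theta$ changes their law by a density $\mathcal L_{B,\theta}$, with
\[ \E[\mathcal L_{B,\theta}\mid\cF]=1,\qquad \E[\mathcal L_{B,\theta}^2\mid\cF]\le\kappa^2:=\exp\big(4K^2/(1-t)\big). \]
Let $\mathcal D$ be the difference inside the absolute value in (a), for $\xi=\xi_K$. Differentiating with respect to the Poisson intensity gives
\begin{equation}\label{eq:response}
\E\mathcal D=4\ell\int_0^K\E[\mathcal L_{B,\theta}Y_B]\,d\theta+o(1).
\end{equation}

We show that the density can be dropped. Pass to a subsequence along which $y_m=\lim\E Y_{\Lambda_{3^m}}^2$ exists for every $m$. By translation invariance and convexity, $y_m$ decreases to a limit $y_\infty$. Take $\ell=3^m$, and tile $B'=\Lambda_{3^{m'}}$ by $N=9^{m'-m}$ translates $B_1,\dots,B_N$ of $B$. Up to $o(1)$, the quantity $\E[(\mathcal L_{B,\theta}-1)Y_B]$ equals
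\[ \frac1N\sum_{l=1}^N\E\big[(\mathcal L_{B_l,\theta}-1)(Y_{B_l}-Y_{B'})\big]+\E\Big[Y_{B'}\cdot\frac1N\sum_{l=1}^N(\mathcal L_{B_l,\theta}-1)\Big]. \]
By Cauchy-Schwarz, the first term is at most $\kappa\sqrt{y_m-y_{m'}}+o(1)$ in absolute value. The second is at most $\kappa/\sqrt N$, since the densities are conditionally independent given $\cF$. Letting $m'\to\infty$ in this estimate, we obtain from \eqref{eq:response}
\[ \liminf\E\mathcal D\ge4K\ell\big(\sigma-\kappa\sqrt{y_m-y_\infty}\big). \]

On the other hand, $|\mathcal D|\le|\xi_K|$ always holds, and $|\xi_K|$ is dominated by a Poisson variable of mean $4K\ell$ independent of the samples. Using (a) when it applies gives, for large $\ell$,
\[ \limsup\E\mathcal D\le C(1+2\sqrt K)\ell+12\epsilon K\ell+1. \]
Divide by $4K\ell$, let $m\to\infty$, and then let $K\to\infty$. Since $C$ depends only on $\epsilon$, we get $\sigma\le3\epsilon$. As $\epsilon$ was arbitrary, this is a contradiction.
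\end{proof}

\begin{proof}[Proof of the convergence in Theorem~\ref{thm:main}]
We start with Poisson samples. Let $F$ and $F'$ be functionals of the form $\int G_{\lfloor r\sqrt n\rfloor}(\omega\cap A)\,\pi(dr)$ or $|\omega|$. Put $H_t(w)=\E[D_wF(\omega_1)\mid\omega_t]$, and define $H'_t$ likewise. These functions are uniformly bounded. We claim that for each $t\in(0,1)$,
\[ \Gamma_n(t)=\int\rho(w)H_t(w)H'_t(w)\,dw \]
converges in probability to a constant. By bilinearity and bounded convergence, we may assume that the measures $\pi$ are point masses.

The conclusion of Theorem~\ref{thm:local} holds for $H_t$ and $H'_t$. Indeed, $H_t=0$ outside $A$. If $\kappa=\int_A\rho>0$, apply the theorem to the density $\rho1_A/\kappa$, with $\kappa n$ and $r/\sqrt\kappa$ in place of $n$ and $r$. The local coordinates at $Z\in A$ are unchanged. With probability tending to $1$, the point $W$ and the points of $\omega$ in a fixed local square belong to $A$ exactly when $Z$ does.

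Thus $H_t(W)H'_t(W)$ is approximated by the same function of $Z$ and $\hat\omega_t\cap\Lambda_{2R}$ for both sequences $n_j^1$ and $n_j^2$. By (L1), $\E\Gamma_{n_j^1}(t)-\E\Gamma_{n_j^2}(t)\to0$ along a subsequence. The two sequences were arbitrary, so $\E\Gamma_n(t)$ converges.

Theorem~\ref{thm:local} also shows that, for each $\epsilon>0$, we change $\Gamma_n(t)$ by $o(1)$ in $L^1$ if we replace $H_t(w)$ and $H'_t(w)$ by their conditional expectations given the points of $\omega_t$ within distance $\epsilon$ of $w$. After this replacement the variance is at most a constant times $\iint_{|w-w'|\le2\epsilon}\rho(w)\rho(w')\,dw\,dw'$, which tends to $0$ with $\epsilon$. The claim follows.

By the martingale representation for Poisson functionals \cite{LP}, the martingale $\E[F\mid\omega_t]-\E F$ is the integral of $H_{t-}(w)$ against the compensated Poisson process. After division by $\sqrt n$, its jumps are $O(n^{-1/2})$, and its predictable covariation at time $1$ with the martingale of $F'$ is $\int_0^1\Gamma_n(t)\,dt$. This converges in probability to a constant. The martingale central limit theorem \cite[Chapter VIII]{JS} shows that the variables $(F-\E F)/\sqrt n$ have a joint centered Gaussian limit $(\Xi_F)$.

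To fix the number of points, write $\omega=\cX_N$, with $N$ Poisson and independent of $X_1,X_2,\dots$. Let $\Xi_0$ be the limit of $(N-n)/\sqrt n$. The variables $\Xi_F^\circ=\Xi_F-\Cov(\Xi_F,\Xi_0)\,\Xi_0$ are independent of $\Xi_0$. Condition on the event $|N-n|\le\epsilon\sqrt n$. This does not affect $\cX_n$, and on this event $F(\cX_N)-F(\cX_n)=O(\epsilon\sqrt n)$. Letting $n\to\infty$ and then $\epsilon\to0$, we find that the variables $(F(\cX_n)-\E F(\cX_N))/\sqrt n$ converge jointly to $(\Xi_F^\circ)$.

By the bounded differences inequality, the variables \eqref{eq:main} are uniformly sub-Gaussian. So the two centerings differ by $o(\sqrt n)$, and all moments converge. Since $\E H_t(w)$ does not depend on $t$, the limiting covariance is
\begin{equation}\label{eq:cov}
\Cov(\Xi^\circ_F,\Xi^\circ_{F'})=\lim_{n\to\infty}\int_0^1\Cov\big(H_t(Z),H'_t(Z)\big)\,dt,
\end{equation}
where $Z$ has density $\rho$ and is independent of the sample.
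\end{proof}

\begin{proof}[Proof that the variance is positive]
Normalize $\pi$ to be a probability measure, and apply Lemma~\ref{lem:window} with $n^1_j=n^2_j$. Since $\Var H_t(Z)$ is nondecreasing in $t$, by \eqref{eq:cov} it suffices to bound $\Var H_{1/2}(W)$ away from $0$ along the subsequence.

Let $E^+$ be the event that $\hat\omega_{1/2}\cap\Lambda_\eta$ consists of $\ell^2$ points which, together with the origin, form a chain. Define $E^-$ in the same way with an antichain. Their probabilities have the same positive limit as $j\to\infty$. For a fixed outcome, consider
\begin{equation}\label{eq:contrast}
\E[D_0G_k\mid E^+]-\E[D_0G_k\mid E^-].
\end{equation}
In cases (I) and (II) this tends to $0$. We show that in case (III) it tends to $1$ as $j\to\infty$, then $\eta\to0$, then $\ell\to\infty$.

Up to an event of small probability, the conditioned sample is obtained by adding the $\ell^2$ points to a regular configuration which has no point of $\Lambda_{T\ell}$ in the strips $|x|\le\eta$ and $|y|\le\eta$. Lemma~\ref{lem:tame} gives a tame integer optimal pair for it, with $O(\ell)$ level lines meeting $\Lambda_\ell$. For large $T$ these lines do not meet the strips outside $\Lambda_{T\ell}$.

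On $E^+$, some added point lies on no level line of the potential, and hence lies on an optimal chain. The origin can be adjoined to that chain, so $D_0G_k=1$. On $E^-$, some added point is missed by the flow, and hence lies on an optimal antichain. The origin can be adjoined to that antichain, so $D_0G_k=0$.

Case (III) has positive probability. By Fatou's lemma there are $\ell$ and $\eta$ for which the average of \eqref{eq:contrast} over $(Z,r)$ has a positive lower limit. This average is
\[ \E[H_{1/2}(W)\mid E^+]-\E[H_{1/2}(W)\mid E^-]+o(1), \]
so the variance of $H_{1/2}(W)$ stays bounded away from $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:routes}]
A bumping route that ends in row $k$ has length $k$, so $B_n=\sum_kk\lambda_k(\cX_n)$. The expected number of antichains of length $m$ is at most $(C_\rho n)^m/m!^2$. Hence there is $c$ such that the diagram has fewer than $c\sqrt n$ rows, outside an event of probability $O(e^{-\sqrt n})$. When this holds,
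\[ B_n=cn^{3/2}-\sqrt n\,L_n(\R^2,\pi), \]
where $\pi$ is Lebesgue measure on $(0,c)$. The exceptional event contributes $o(1)$ to the means, because $B_n\le n^2$. Since $g(r)<1$ for small $r$, Theorem~\ref{thm:main} applies with a positive limiting variance.
\end{proof}

\end{document}
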